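\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\sX{\mathscr{X}}
\newcommand\sY{\mathscr{Y}}
\newcommand\sB{\mathscr{B}}
\newcommand\sC{\mathscr{C}}
\newcommand\sN{\mathscr{N}}
\newcommand\sT{\mathscr{T}}
\newcommand\sR{\mathscr{R}}
\newcommand\R{\mathbf{R}}
\newcommand\p{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Skel{\operatorname{Skel}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\id{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cotangent buildings, one story at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-Gavela, Eliashberg and Nadler proved that every Weinstein manifold,
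and more generally every W-block, is homotopic to a cotangent building made of
disks, and has a descendant which is a proper building of this kind. We give a
simpler proof of both statements. It uses no $h$-principle, and it adjusts a
Legendrian to only one hypersurface at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

A Weinstein handlebody \cite{W91,EG91} is assembled from the bottom: each handle
is attached to the union of the earlier ones. In their work on arboreal skeleta
\cite{AGEN20}, \'Alvarez-Gavela, Eliashberg and Nadler introduced presentations
which are assembled from the top. In a \emph{cotangent building}
$$\sX_k\to\sX_{k-1}\to\cdots\to\sX_1$$
each story $\sX_j$ is the cotangent bundle of a manifold with corners, possibly
with some facets stripped, and the union of the stories above $\sX_j$ is attached
to it along one Weinstein hypersurface. The building is \emph{proper} if nothing
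is stripped. Their existence theorem concerns \emph{W-blocks}, which are germs of
Weinstein manifolds with corners. All definitions are recalled below.

\begin{theorem}[\cite{AGEN26}]\label{thm:main}
Let $\sX$ be a W-block.
\begin{itemize}
\item[(a)] $\sX$ is homotopic to a cotangent building whose stories are cotangent
bundles of disks with corners, with some facets stripped.
\item[(b)] Some descendant of $\sX$ is a proper cotangent building whose stories
are cotangent bundles of disks with corners.
\end{itemize}
In particular, every finite type Weinstein manifold is Weinstein homotopic to one
with a building structure as in (a).
\end{theorem}

This is Theorem 1.1 of \cite{AGEN26} together with its general form, called there
``Block to Building''. We keep the plan of the original proof of (b): split a
plane off the subcritical part, use induction on the dimension, and add the
critical handles. We simplify it in three ways.

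First, \cite{AGEN26} splits off the plane by following Cieliebak \cite{Ci02}, with
obstruction theory and Gromov's $h$-principle for Legendrian immersions. We use
general position and two formulas. A generic subcritical isotropic submanifold of
$(\Gamma\times\R^2,\alpha-t\,ds)$ lies in a graph $\{t=H(y,s)\}$. Formula
\eqref{eq:graph} flattens the graph, and formula \eqref{eq:pause} then moves the
submanifold into $\Gamma$.

Second, to add a handle, \cite{AGEN26} makes its attaching Legendrian compatible
with all the stories, by taking limits of contact flows. It then converts between
bottom-up and top-down presentations by smoothing and creating lists of corners.
We look only at the hypersurface which separates the lowest story from the rest.
Formula \eqref{eq:pause} makes the Legendrian a product there, we continue the
hypersurface through the handle, and induction on the height applies to the part
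above it. We need neither a notion of compatibility with a building nor the
conversions.

Third, we deduce (a) and (b) from one statement, Theorem \ref{thm:strip}. So only
critical handles are ever added to a building, and Legendrians with free boundary
are never attached.

No result of \cite{AGEN20,AGEN26} is used. Besides basic differential topology and
dynamics, we quote only Gray's theorem and the isotropic neighborhood theorem.

\subsection{Summary of sections}

Sections \ref{sec:blocks} and \ref{sec:operations} contain the definitions and the
handle calculus for W-blocks. The latter is standard when there are no corners,
and we include the proofs with corners. The argument itself is in Section
\ref{sec:isotropic}, which constructs three isotopies, and Section
\ref{sec:buildings}, which adds a story to a building and proves the theorem.

\subsection{Acknowledgements}

The framework and the plan above come from \cite{AGEN26}. The splitting of
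subcritical manifolds is Cieliebak's theorem \cite{Ci02}, and our proof of
Proposition \ref{prop:subcritical} begins with his general position step. The
notion of potential and the perturbation \eqref{eq:perturb} are also his
\cite{Ci}. The forms $\lambda_V$, the changes of holonomy and the normal form at a
critical point are adapted from \cite[Chapters 11 and 12]{CE12}. Moving a Weinstein
hypersurface by graphs and dilations is a familiar device, see
\cite{A12,E18,AGEN26}. Formulas \eqref{eq:pause} and \eqref{eq:graph} are instances
of the classical suspension of isotropic and contact isotopies.

\section{W-blocks}\label{sec:blocks}

\subsection{Definition of W-blocks}

Let $\omega=d\lambda$ be symplectic, with Liouville field $Z$ given by
$\omega(Z,\cdot)=\lambda$. A \emph{near-metric} is a field $g$ of bilinear forms
with positive definite symmetric part. A function $\phi$ is a \emph{potential} if
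$d\phi=g(Z,\cdot)$ for some near-metric. The pairs $(\phi,g)$ form a convex set.
Being a potential is a local property, and it holds wherever $Z\phi>0$.

A \emph{W-block} $\sX$ is the germ along its skeleton of a manifold with corners
$X$ with a Liouville form, subject to three conditions.
\begin{itemize}
\item $Z$ is complete, and $X$ is filled by the forward flow of a compact
\emph{defining domain} $W$, along whose frontier $Z$ points outward. The
\emph{skeleton} is $\Skel\sX=\bigcap_{r>0}Z^{-r}(W)$.
\item The faces have compatible product collars. Where the facets $P_a$, $a\in J$,
meet, the collar is $(N_J,\lambda_J)\times(T^*[0,\eps)^J,\sum s_a\,dt_a)$. Here
$N_J$ represents a W-block $\sN_J$, the \emph{nucleus} of the face. We put
$N_\varnothing=X$.
\item There is a potential near the skeleton which has the form
$\phi_J+\sum s_a^2$ in the collars.
\end{itemize}
Faces are embedded, and a disjoint union of facets, possibly empty, is also called
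a facet. The \emph{ideal boundary} $\p_\infty\sX$ is the contact manifold of orbits
in $X\setminus\Skel\sX$. A \emph{disk with corners} is a manifold which becomes a
closed disk when its corners are rounded.

A \emph{homotopy} is a smooth family of defining domains with Liouville forms,
collars and potentials. We write $\sX\simeq\sX'$ if $\sX$ is homotopic to a block
isomorphic to $\sX'$. Blocks without facets are the germs of finite type Weinstein
manifolds, and their homotopies complete to Weinstein homotopies.

We call $\sX$ \emph{thin} if every $\Skel\sN_J$ is a countable union of
submanifolds of dimension at most $\frac12\dim N_J$.

\subsection{Working with collars}

An object is \emph{split} if in each collar it is the product of an object on the
nucleus with the standard one on $T^*[0,\eps)^J$. Thus split functions do not depend
on $(s_a,t_a)$, split isotropic embeddings are products with the zero section, and
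split Liouville embeddings are products with the identity. A contact embedding is
split if its lift to the symplectizations is. We use the same word for functions and
metrics on any manifold with collared faces. Split objects are constructed on the
nuclei in order of increasing dimension. At each stage the object is already given
on the collars and only has to be extended.

Contact flows require a slightly larger class. Prolong each collar to
$t_a\in(-\infty,\eps)$. The isometries of $\R$ act on $N_a\times T^*\R$, and we call
an object on $\p_\infty\sX$ \emph{cylindrical} if it agrees with an invariant one for
$t_a\ll0$. Cylindrical contact forms and Hamiltonians are obtained by extension and
averaging. A cylindrical vector field is complete, by translation invariance. It is
tangent to the fixed sets $\{s_a=0,\ t_a=c\}$ of the reflections, so a cylindrical
contact flow takes split isotropic embeddings to split ones.

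After running such a flow we cut the collars off far out. Up to isomorphism this
changes neither the block nor any split structure on it, because diffeomorphisms of
intervals lift to their cotangent bundles. Compactness is understood after cutting
off. From now on all embeddings and isotopies of isotropic submanifolds are split.

\subsection{Neighborhoods and general position}

We use two standard tools.

\smallskip
\noindent\textbf{(N)} \emph{Let $S$ be a compact isotropic submanifold of a contact
manifold. An isotropic embedding of $S$ in a contact manifold of the same dimension,
together with an isomorphism of the conformal symplectic normal bundles $TS^\perp/TS$,
extends to a contact embedding of a neighborhood of $S$. The conformal factor along
$S$ can be prescribed.}

See \cite{W91} or \cite[Section 2.5]{G08}. The proof by Moser's method works with
parameters, and relative to an extension already given near a closed set. Hence it
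works for split embeddings. It also shows that an extension can be continued along any
smooth family of the data, and that two extensions which induce homotopic bundle
isomorphisms are homotopic. For Legendrian $S$ the normal bundle is zero.

\smallskip
\noindent\textbf{(G)} \emph{After a small isotropic isotopy, the points, the pairs of
distinct points, and the tangent planes of an isotropic submanifold are transverse to
countably many given submanifolds of the corresponding configuration spaces.}

This is parametric transversality, since contact isotopies act locally transitively on
points, pairs and isotropic planes. Each condition that we impose holds in a collar
once it holds in the nucleus, where the same dimension count applies. So we impose it
on the nuclei in order of increasing dimension, extend each perturbation by a
cylindrical Hamiltonian, and make the next one away from the collars.

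\section{Operations on W-blocks}\label{sec:operations}

\subsection{Basic models}

A vector field $V$ on a manifold $L$ defines the Liouville form
$$\lambda_V=p\,dq-d\big(p(V)\big)$$
on $T^*L$. Suppose that $V=\nabla f$ for a metric $g$, and that $\Hess f<g$ at the
zeros of $V$. The Liouville field has horizontal part $V$ and vertical part
$(1-\Hess f)p$. Near its zeros it is therefore the gradient of $f+|p|^2$ for a metric,
and at the other points of the zero section $Z(f+|p|^2)=|V|^2>0$. So $f+|p|^2$ is a
potential near $L$.

For $L=\R$ and $V=v(t)\p_t$ with $v'<1$ we write
$$\mu_v=s\,dt-d\big(v(t)s\big),\qquad Z=(1-v')s\,\p_s+v\,\p_t .$$
Thus $\mu_0=s\,dt$, $\mu_t=-t\,ds$ and $\mu_{t/2}=\frac12(s\,dt-t\,ds)$. The germ of
the last form at the origin is the block $\sR^2$. If $k'(t)>-1$, then
\begin{equation}\label{eq:planar}
s\,dt-k(t)\,ds=s\,d(t+k)-d(ks)
\end{equation}
is one of the forms $\mu_v$, in the coordinate $t+k(t)$.

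\subsection{Attaching caps and handles}

A \emph{cap} is a compact manifold with corners $U$, with a Liouville form and a
potential, whose facets are of three kinds: facets with product collars as in a
W-block, a split \emph{entrance} along which $Z$ points inward, and exits along which
$Z$ points outward. The \emph{core} consists of the points whose forward orbits stay
in $U$, and the \emph{foot} is its intersection with the entrance. Only the germ of
$U$ along the core will matter. An \emph{attaching map} is the germ along the foot of a
split contact embedding $\iota$ of the entrance in the ideal boundary of a block $\sX$
of the same dimension as $U$.

Such a map has a unique lift to $X\setminus\Skel\sX$ preserving the Liouville forms.
Shrink $U$, choose a defining domain $W$ whose boundary contains the lifted entrance,
glue $U$ to $W$ by matching orbits, and round the corner. To get a potential, spread
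that of $\sX$ over a neighborhood of $W$ by the flow, add a constant to that of $U$ to
make it the larger one, and interpolate just above the entrance with a nondecreasing
function of the flow time. Near the skeleton, $Z\phi>0$ on the overlap. We obtain a
W-block $\sX\cup U$. Its skeleton consists of $\Skel\sX$, the core, and the backward
orbits of the foot. The construction works with parameters, so a smooth family of
triples $(\sX,U,\iota)$ gives a homotopy.

\begin{remark}[Recognizing an attachment]\label{rem:recognize}
Suppose that a manifold with a Liouville form and product collars contains a block
$\sX$ and a cap $U$ disjoint from $\Skel\sX$, and that the backward orbits of the foot
tend to $\Skel\sX$. Following orbits defines a split local contactomorphism from a
neighborhood of the foot in the entrance to $\p_\infty\sX$. It is injective on the foot,
since an orbit that stays in $U$ cannot meet the entrance again. So it is an attaching
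map, and the germ along the union of $\Skel\sX$, the core and these orbits is
$\sX\cup U$.
\end{remark}

Let $L$ be a compact $k$-manifold with corners and $\Lambda$ a facet. Take $V=\nabla f$
as in the basic model, with $g$ and $f$ split along the other facets and $V$ pointing
inward along $\Lambda$. For $A$ large, $e^{Af}|p|^2$ has positive derivative along $Z$
when $p\ne0$, so its small level sets serve as exits. Hence a neighborhood of $L$ in
$$(T^*L,\lambda_V)\times(\sR^2)^{n-k}$$
is a cap with core $L$ and foot $\Lambda$. If $L$ is a disk with corners we call this
cap a \emph{handle}. It is \emph{critical} if $k=n$, and is then denoted by $T^*L$.
Otherwise it is \emph{subcritical}.

\subsection{Stripping and vertical gluing}

Fix smooth functions $v,w$ on $\R$ with $v',w'<1$, which vanish for $t\ge0$ and satisfy
$v>0>w$ for $t<0$. Let $P$ be a facet of a block $\sB$, with nucleus $\sN$, and extend
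its collar a little, to $t\ge-\eta$.

If we give the extension the form $\lambda_N+\mu_w$, the germ along the unchanged
skeleton is the block $\sB^\circ$ obtained by \emph{stripping} $P$. We use the same
notation when several facets are stripped in turn. A homotopy of $\sB$ induces one of
$\sB^\circ$. A block $\sB$ is a \emph{descendant} of $\sX$ if $\sX$ is obtained from it,
up to $\simeq$, by stripping facets and smoothing corners. We shall only need stripping.

If instead we use $\lambda_N+\mu_v$, we call the extension a \emph{neck}. The block
$\sB$ with its neck is a cap, with entrance $\{t=-\eta\}$ and foot
$\Skel\sN\times\{s=0\}$. Attaching it to a block $\sC$ gives the \emph{vertical gluing}
$\sB\to\sC$. The orbits which do not meet $\sB$ tend backward to $\Skel\sC$.

\begin{remark}
These are the operations of \cite{AGEN26}. The restriction of the attaching map to
$\sN\times\{s=0\}$ is the W-hypersurface used there, and $\p_s$ is a multiple of the
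Reeb field. Converting this hypersurface to a nucleus amounts to attaching the neck and
a piece of product collar. Near the zeros of their Liouville fields, the planar models
used there for stripping and for the collar end of the neck have the form
\eqref{eq:planar}, and the rest of the neck is swept out by the flow. Our proofs apply
to any $v$ and $w$.
\end{remark}

\subsection{Extending homotopies}

\begin{lemma}\label{lem:extend}
\begin{itemize}
\item[(i)] Let $U$ be a handle attached to $\sX$. Every homotopy of $\sX$, and every
isotropic isotopy of the foot, extends to a homotopy of $\sX\cup U$. Up to $\simeq$,
the block $\sX\cup T^*L$ depends only on $\sX$, $L$ and the Legendrian embedding of
$\Lambda$.
\item[(ii)] Every homotopy of $\sB$ extends to a homotopy of $\sB\to\sC$ through
vertical gluings to $\sC$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose a family of cylindrical contact forms on the ideal boundaries. By Gray's
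theorem \cite[Section 2.2]{G08} they determine a vector field whose flow identifies the
contact structures. This field is cylindrical, so it carries the foot along. Now (N)
supplies the attaching maps. It does so for an isotopy of the foot as well, and shows
that a Legendrian foot determines the attaching map up to homotopy.

It remains to connect two choices of $(g,f)$. Interpolate linearly, with parameter
$\tau\in[0,1]$. To keep the gradient inward, add a large multiple of $\tau(1-\tau)u$,
where $u$ is split along the other facets and equals the collar coordinate near
$\Lambda$. The Hessian condition holds throughout if we first scale all the functions by
a small constant. Apply (N) to this family of caps.

(ii) Let $(N,\lambda_\tau)$ be the family of nuclei. After rescaling $s$, the entrance is
$(N\times\R,\lambda_\tau-dz)$. The flow $c_\tau^r$ of $Z_\tau+z\p_z$ consists of split
contactomorphisms. It preserves the foot and contracts compact sets to it as
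$r\to-\infty$. Define $Y_\tau$ by $d\lambda_\tau(Y_\tau,\cdot)=-\dot\lambda_\tau$. After
subdividing the parameter interval, the flow of $Y_\tau$ from time $\tau$ back to time
$0$ exists on a compact neighborhood of all the skeleta. It gives split embeddings
$\psi_\tau$ and split functions $F_\tau$ with
$\psi_\tau^*\lambda_0=\lambda_\tau+dF_\tau$, $\psi_0=\id$ and $F_0=0$. The map
$e_\tau(x,z)=(\psi_\tau(x),z+F_\tau(x))$ pulls $\lambda_0-dz$ back to $\lambda_\tau-dz$.
For $r$ large, $\iota\circ c_0^{-r}\circ e_\tau\circ c_\tau^{r}$ is a family of attaching
maps starting at $\iota$.
\end{proof}

\subsection{Decomposing a W-block into handles}

\begin{prop}\label{prop:handles}
Up to $\simeq$, every $2n$-dimensional W-block is obtained from the empty block by
attaching finitely many handles, the subcritical ones first.
\end{prop}

\begin{proof}
\emph{Step 1: isolating the zeros.} By convexity, the potential $\phi$ has a near-metric
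$g$ equal to $g_J+\sum(2\,ds_a^2+dt_a^2)$ in the collars. Define an automorphism $A$ of
the tangent bundle by $g(\cdot,A\,\cdot)=\omega$, so that $\lambda=d\phi\circ A$. If
$\phi'$ is $C^2$-close to $\phi$ on a defining domain, then
\begin{equation}\label{eq:perturb}
\lambda'=d\phi'\circ A
\end{equation}
is a Liouville form with potential $\phi'$, for the near-metric
$d\lambda'(\cdot,A^{-1}\cdot)$. Take
$$\phi'=\phi+\sum\nolimits_a G(t_a)+\psi .$$
Here $G$ is small, is constant on $[0,\delta]$, has $G'<0$ on $(\delta,3\delta)$, and
vanishes afterwards. The function $\psi$ is small and is independent of $(s_a,t_a)$ for
$t_a\le2\delta$. Scaling $G$ and $\psi$ to zero is a homotopy of W-blocks.

There are no critical points with $\delta<t_a\le2\delta$. Choose $\psi$ generically,
nucleus by nucleus, so that $\phi'$ is Morse on each $N_J$ outside its
$2\delta$-collars. The zeros of the Liouville field then form finitely many cubes
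$C_p=\{p\}\times[0,\delta]^J$, where $p$ is a hyperbolic zero in the interior of $N_J$.
Near $C_p$ the form is $\lambda'_J+\sum(s_a\,dt_a-G'(t_a)\,ds_a)$. By
\eqref{eq:planar} each planar term is $\mu_b$, where $b=0$ on $[0,\delta]$ and $b<0$ just
beyond. The stable manifold of $p$ is isotropic, because the flow contracts it and
expands the symplectic form. So the block is thin. Call $C_p$ critical if the index of
$p$ is $m=\frac12\dim N_J$.

\emph{Step 2: ordering them.} Let $C_p$ be critical. A small sphere in the unstable
manifold of $p$ is Legendrian in a transversal of dimension $2m-1$ in $N_J$. The skeleton
meets this transversal in dimension at most $m-1$. By (G), a small contact isotopy moves
the sphere off the skeleton. In a thin flow box just below the transversal write the
Liouville form as $e^r\alpha$. The orbits of $e^r(\alpha-h\,dr)$ are the graphs of the
contact isotopy with Hamiltonian $h$, so a small compactly supported $h$ realizes the
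move. Extend this change to $X$ by multiplying it by $\prod_{a\in J}\chi(t_a)$, where
$\chi=1$ near $[0,\delta]$ and $\chi$ is supported in $[0,2\delta)$. The change is small,
split and supported away from the zeros, so $\phi'$ remains a potential.

Now every orbit leaving $C_p$ exits the defining domain. This condition is open, so we
can arrange it for all the critical cubes. List the other cubes by increasing value of
$\phi'$, and then the critical ones. Let $\sX_j$ be the germ along the union of the stable
sets of the first $j$ cubes. By Remark \ref{rem:recognize}, $\sX_j=\sX_{j-1}\cup U_j$ for
a small cap $U_j$ around the $j$th cube $C_p$.

\emph{Step 3: normal form.} Choose Darboux coordinates $T^*\R^i\times\R^{2m-2i}$ at $p$ in
which its stable manifold $D$ is $\R^i$. Join $\lambda'_J$ linearly to
$\lambda_{-x\p_x}+\sum\mu_{t/2}$. All the Liouville fields on the way are tangent to $D$,
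and their linearizations preserve the flag $T_pD\subset(T_pD)^\omega\subset T_pN_J$. The
last one acts on the three graded pieces by the scalars $-1,\frac12,2$. Hence all of them
are hyperbolic at $p$, with stable manifold $D$. They have potentials near $p$: write
$Z=E(x)x$, choose a symmetric form $Q$ with $Q(E(0)x,x)>0$ for $x\neq0$, and use
$\frac12Q(x,x)$ with the near-metric $Q(E^{-1}\cdot,\cdot)$.

Multiplying by the planar factors gives a family of caps starting at $U_j$. Their feet are
isotropic submanifolds, so by (N) the attaching map can be continued. The last cap is the
handle with
$$f=-\tfrac12|x|^2+\sum\nolimits_{a\in J}\int_0^{t_a}b,\qquad
L=\{f\ge-\eps\}\subset\R^i\times[0,2\delta)^J,\qquad\Lambda=\{f=-\eps\}.$$
Here $L$ is star-shaped, hence a disk with corners, and the handle is critical exactly when
$i=m$. Induction on $j$ and Lemma \ref{lem:extend}(i) finish the proof.
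\end{proof}

\section{Isotropic submanifolds}\label{sec:isotropic}

\subsection{Making an isotropic submanifold a product near a hypersurface}

Let $\Gamma$ be the ideal boundary of a $(2n-2)$-dimensional block. Fix a cylindrical
contact form $\alpha$, which realizes $\Gamma$ as the frontier of a defining domain, and
let $R$ be its Reeb flow. For any function $b(t)$, the map
\begin{equation}\label{eq:reeb}
(y,s,t)\mapsto\big(R^{-b(t)s}(y),s,t\big)
\end{equation}
of $\Gamma\times\R^2$ pulls $\alpha+s\,dt$ back to $\alpha+\mu_b$. It preserves $t$ and is
the identity on $\{s=0\}$.

\begin{lemma}\label{lem:pause}
Let $S$ be a properly embedded isotropic submanifold of an open subset of
$(\Gamma\times\R^2,\alpha+\mu_b)$, meeting $\{t=0\}$ in a compact set. After a compactly
supported isotropic isotopy, $S$ coincides near $\{t=0\}$ with $S_0\times\{s=0\}$, for an
isotropic submanifold $S_0\subset\Gamma$. If $S$ is transverse to $\{t=0\}$, it can be kept
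so throughout.
\end{lemma}

\begin{proof}
By \eqref{eq:reeb} we may take $b=0$. By (G) we may assume that $S$ is transverse to
$\{t=0\}$ and that $S_0=S\cap\{t=0\}$ projects injectively to $\Gamma$. Indeed, pairs of
points of $S$ depend on at most $2n-2$ parameters, and the condition $t=t'=0$, $y=y'$ has
codimension $2n-1$. The projection is also an immersion. Otherwise $\p_s$ would be tangent
to $S$, whereas $d\alpha+ds\wedge dt$ pairs it nontrivially with any vector transverse to
$\{t=0\}$.

Parametrize $S$ near $S_0$ as $(y_t(x),s_t(x),t)$, with $x\in S_0$ and $|t|\le\delta$. For
small $\delta$ each $y_t$ is an embedding. Isotropy means that $y_t^*\alpha=0$ and
$s_t=-\alpha(\p_ty_t)$. So for any smooth $\rho:[-\delta,\delta]\to[-\delta,\delta]$ equal
to the identity near the ends,
\begin{equation}\label{eq:pause}
(x,t)\mapsto\big(y_{\rho(t)}(x),\ \rho'(t)\,s_{\rho(t)}(x),\ t\big)
\end{equation}
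is an isotropic embedding which agrees with the original one near $t=\pm\delta$. Deform
$\rho$ linearly from the identity to a function which vanishes near $0$ and has
$0\le\rho'\le2$. At the end we have the required product. For small $\delta$ the moving
part stays close to the compact set
$$\{(y_0(x),\,c\,s_0(x),\,0):\ x\in S_0,\ 0\le c\le2\}\subset\{t=0\}$$
and away from the rest of $S$.
\end{proof}

The isotopy takes place in $\Gamma\times\R^2$, in an arbitrarily small neighborhood of
$\{t=0\}$. So the lemma applies in any contact manifold which contains such a neighborhood.

\subsection{Splitting a plane off a subcritical handle}

\begin{prop}\label{prop:subcritical}
Let $\sY$ be a thin block of dimension $2n-2$, and let $U=U'\times\sR^2$ be a subcritical
handle attached to $\sY\times\sR^2$. Then $U'$ can be attached to $\sY$ so that
$$(\sY\times\sR^2)\cup U\simeq(\sY\cup U')\times\sR^2 .$$
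\end{prop}

\begin{proof}
Let $\Gamma=\p_\infty\sY$. The ideal boundary of $\sY\times\sR^2$ is the union of
$(\Gamma\times\R^2,\alpha+\mu_{t/2})$ and a copy of $\Skel\sY\times S^1$. The latter has
dimension at most $n$, and the foot $\Lambda$ has dimension at most $n-2$. By (G) we may
assume that $\Lambda$ is attached in $\Gamma\times\R^2$. Let $(s',t')$ be the coordinates on
the last factor of $U$, and thicken the foot to the isotropic submanifold
$S=\Lambda\times\{s'=0,\ |t'|<\eps\}$ of the entrance. We identify $S$ with its image and
shrink $\eps$ when needed. By (N), isotopies of $S$ extend to families of attaching maps.

Use \eqref{eq:reeb} to change the contact form to $\alpha+\mu_t=\alpha-t\,ds$. Then $\p_t$
lies in the contact distribution. Let $\pi(y,s,t)=(y,s)$. By (G) we may assume that $\pi$ is
injective on $\Lambda$, since $2(n-2)<2n-2$. We may also assume that $\p_t$ is not tangent to
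$S$ along $\Lambda$. Indeed, $k=\dim S\le n-1$, and the isotropic $k$-planes containing a
given line have codimension $2n-2-k>k-1=\dim\Lambda$. So $\pi$ embeds $S$, and there is a
function $H(y,s)$, cylindrical in $y$ and compactly supported in $s$, with
$$t-H(y,s)=t'\quad\text{on }S .$$

Regard $s$ as time, and let $\psi_s$ be the contact isotopy of $\Gamma$ with Hamiltonian $H$.
Thus $\psi_0=\id$, $\alpha(\p_s\psi_s(y))=H(\psi_s(y),s)$, and
$\psi_s^*\alpha=\kappa_s\alpha$ with $\kappa_s>0$. The diffeomorphism
\begin{equation}\label{eq:graph}
\Psi(y,s,t)=\big(\psi_s(y),\ s,\ \kappa_s(y)\,t+H(\psi_s(y),s)\big)
\end{equation}
satisfies
$$\Psi^*(\alpha-t\,ds)=\kappa\alpha+H\,ds-(\kappa t+H)\,ds=\kappa\,(\alpha-t\,ds).$$
Scaling $H$ to zero joins it to the identity. On $\Psi^{-1}(S)$ we have $t=t'/\kappa$. So
after an isotopy $S$ crosses $\{t=0\}$ transversely, exactly along $\Lambda$, with $t$ and
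$t'$ of the same sign. Apply Lemma \ref{lem:pause}, and reparametrize $S$ by an isotopy,
using the uniqueness of collars. The embedding of $S$ becomes
$$(x,t')\mapsto(j(x),0,t')$$
for an isotropic embedding $j:\Lambda\to\Gamma$. Returning to the form $\alpha+\mu_{t/2}$ by
\eqref{eq:reeb} does not change this formula.

Along $\Lambda$, the conformal symplectic normal bundle of $S$ in $\Gamma\times\R^2$ is that
of $j(\Lambda)$ in $\Gamma$. Likewise, its normal bundle in the entrance of $U$ is that of
$\Lambda$ in the entrance of $U'$. The attaching map $\iota$ identifies the two. By (N),
this identification and $j$ extend to an attaching map $\iota'$ of $U'$ whose lift to $Y$
restricts to $j$. The product of that lift with the identity of $\R^2$ is an attaching map
of $U$. It agrees with $\iota$ on $S$, and on the normal bundle along the deformation
retract $\Lambda$. By (N) it is homotopic to $\iota$, and it yields
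$(\sY\cup U')\times\sR^2$.
\end{proof}

\subsection{Moving a critical handle away from a stripped facet}

\begin{lemma}\label{lem:rim}
Let $\sX^\circ$ be obtained from a thin block $\sX$ by stripping some facets, and attach a
critical handle $T^*L$ to it. Then $T^*L$ can be attached to $\sX$, away from these facets,
so that $\sX^\circ\cup T^*L\simeq(\sX\cup T^*L)^\circ$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one facet $P$, with nucleus $\sN$. The open set
$O=\p_\infty\sX^\circ\setminus\p_\infty\sX$ consists of the orbits in $\{t<0\}$, so it is
identified with a slice $N\times\R_s\times\{t=-\eta\}$. Its frontier is the ideal boundary of
$P$. We must move the foot $\Lambda$ off $\overline O$. By (G) we may assume that $\Lambda$
misses $\Skel\sN\times\{0\}\subset O$, as $2(n-1)<2n-1$.

The contact field $\p_t$ of the collar of $P$ points out of $\overline O$. Extend it to a
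cylindrical contact field on $\p_\infty\sX^\circ$, with time one map $\Phi$. Then
$K=\Phi^{-1}(\overline O)$ is a compact subset of $O$.

The field $\Xi=w's\,\p_s-w\,\p_t$ preserves $\mu_w$ and vanishes for $t\ge0$, so it induces a
cylindrical contact field on $\p_\infty\sX^\circ$. Since $Z+\Xi=Z_N+s\p_s$, the induced field
on $O$ is $Z_N+s\p_s$. Its backward flow contracts $K$ to $\Skel\sN\times\{0\}$, so its
forward flow moves $\Lambda$ off $K$. Then $\Phi$ moves $\Lambda$ off $\overline O$, and Lemma
\ref{lem:extend}(i) applies.
\end{proof}

\section{Cotangent buildings}\label{sec:buildings}

\subsection{Definition of a cotangent building}

A \emph{proper cotangent block} is the germ $\sT^*M$ of $(T^*M,p\,dq)$ along the zero section,
where $M$ is a compact manifold with corners. A \emph{cotangent block} is obtained from one by
stripping some facets. The empty block is the building of height $0$. A \emph{cotangent
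building} of height $k$ is a vertical gluing $\sB\to\sC$ of a building $\sB$ of height $k-1$ to
a cotangent block $\sC$, its lowest story. We call it a \emph{proper disk building} if every
story is $\sT^*M$ for a disk with corners $M$.

The nuclei of a building are again buildings. The description of the skeleton of an attachment
shows, by induction, that buildings are thin. So are blocks made of handles, and strippings of
thin blocks. Remark \ref{rem:recognize} gives
\begin{equation}\label{eq:commute}
(\sB\to\sC)\times\sT^*I=(\sB\times\sT^*I\to\sC\times\sT^*I),\qquad
(\sB\to\sC)^\circ=(\sB^\circ\to\sC^\circ),
\end{equation}
where $I=[-1,1]$. In the second formula we strip those facets of $\sB$ and $\sC$ which lie in
the stripped facets of $\sB\to\sC$. It holds because the neck and its attaching map are split
along these facets, and stripping changes only the factor $T^*[0,\eps)$ and not the skeleton.

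\subsection{Adding a story}

\begin{prop}\label{prop:story}
If a critical handle $T^*L$ is attached to a proper disk building $\sX$ of height $k$, then up
to $\simeq$ the result is a proper disk building of height $k+1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:extend}(i) we may isotope the foot $\Lambda$, and then choose $g$, $f$ and the
attaching map as we like. We use induction on $k$. If $k=0$, then $\Lambda$ is empty, and $f=0$
gives the block $\sT^*L$.

Let $\sX=(\sB\to\sC)$, where $\sB$ is glued along the facet $P=N\times\R_s$. The ideal boundary
of $P$ is a hypersurface which separates $\p_\infty\sB$ from the rest of $\p_\infty\sX$. It
consists of $\Gamma\times\R_s$, where $\Gamma=\p_\infty\sN$, and two copies of $\Skel\sN$. By
(G) we may assume that $\Lambda$ misses these copies. The transversal $\Gamma\times\R^2$ to $Z$
identifies a neighborhood of $\Gamma\times\R_s$ with a neighborhood of $\{t=0\}$ in
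$(\Gamma\times\R^2,\alpha+\mu_v)$. By Lemma \ref{lem:pause} we may assume that $\Lambda$ crosses
the hypersurface in a product
$$\Lambda_0\times\{s=0,\ |t|\le\delta\},\qquad\Lambda_0\subset\Gamma,\quad\delta<\tfrac12 .$$
Then $\Lambda_0$ divides $\Lambda$ into $\Lambda_+\subset\p_\infty\sB$ and a remaining part
$\Lambda_-$. Any of these may be empty.

\emph{Continuing $P$ through the handle.} Let $\Lambda\times[0,1]$ be a split collar of
$\Lambda$ in $L$, with coordinate $u$. Choose a split function
$\theta:\Lambda\to(-\frac12,\frac12)$ which equals $t$ on $\Lambda_0\times[-\delta,\delta]$ and
satisfies $\pm\theta>\delta$ on the rest of $\Lambda_\pm$. Put
$$T=\theta+u,$$
and extend $T$ positively over the rest of $L$. The hypersurface $L_0=\{T=0\}$ is the graph of
$-\theta$ over $\Lambda_-$, and it meets $\Lambda$ transversely in $\Lambda_0$. The set
$L_+=\{T\ge0\}$ is obtained from $L$ by removing the part of the collar below this graph. So it
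is a disk with corners, with $\Lambda_+$ and $L_0$ among its facets.

Near $L_0$ take a split vector field $E$ with $dT(E)=1$ which equals $\p_t$ for $u\le\delta/2$.
Its flow gives a neighborhood $L_0\times(-\eta,\eta)$ with second coordinate $T$. Let $g$ be a
metric, split along the facets other than $\Lambda$, which is a product on this neighborhood.
Put
$$f=h(u)+\int_0^Tv,$$
where $h$ is nondecreasing and is constant for $u\ge\delta/4$. Take $h'(0)$ so large that
$V=\nabla f$ points inward along $\Lambda$. Since $\p_uf=h'(u)+v(T)$, the field $V$ has no zeros
in $\{T<0\}$. At its zeros the nonnegative functions $h'$ and $v$ both vanish, so $\Hess f=0$
there. For $\eta$ small, $h(u)$ is constant along $E$, and so
$$(T^*L,\lambda_V)=(T^*L_0,\lambda_{V_0})\times\big(T^*(-\eta,\eta),\mu_v\big)
\quad\text{near }L_0,\qquad V_0=V|_{L_0}.$$
By (N), attach the cap $T^*L_0$ to $\sN$ by a map whose lift extends the inclusion
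$\Lambda_0\subset\Gamma\subset N$. The product of this lift with the identity of
$T^*(-\eta,\eta)$ defines an attaching map for $T^*L$ near $\Lambda_0$. Extend it over $\Lambda$
by (N).

\emph{Recognizing the result.} With these choices $\sX\cup T^*L$ contains the block
$$\sB_+=\sB\cup T^*L_+,$$
in which the critical handle $T^*L_+$ has foot $\Lambda_+$. This block has a facet with nucleus
$\sN\cup T^*L_0$, and beyond that facet $\sX\cup T^*L$ continues as a neck.

Consider an orbit of $V$ in $\{T<0\}$. It cannot cross $L_0$, and $V$ is a gradient field
without zeros in $\{T<0\}$. So in forward time the orbit enters $L_0\times(-\eta,0)$, which lies
in the core of the neck. In backward time it is repelled from $L_0$, leaves $L$ through
$\Lambda_-\setminus\Lambda_0$, and then tends to $\Skel\sC$. The other orbits of the neck lie in
$X$ outside $\sB$, so they also tend backward to $\Skel\sC$. Thus the skeleton of
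$\sX\cup T^*L$ consists of $\Skel\sC$, the core of $\sB_+$ with its neck, and the backward
orbits of its foot. By Remark \ref{rem:recognize},
$$\sX\cup T^*L=(\sB_+\to\sC).$$
By induction $\sB_+\simeq\sB'$ for a proper disk building $\sB'$ of height $k$. Lemma
\ref{lem:extend}(ii) gives $(\sB_+\to\sC)\simeq(\sB'\to\sC)$.
\end{proof}

\subsection{Presenting a W-block as a stripped building}

\begin{theorem}\label{thm:strip}
For every W-block $\sX$ there are a proper disk building $\sB$ and a set of facets of $\sB$ whose
stripping gives $\sB^\circ\simeq\sX$.
\end{theorem}

\begin{proof}
We use induction on the dimension. A block of dimension $0$ is a finite set, which is a building
of points glued along empty facets.

Let $\dim\sX>0$, and take the handles given by Proposition \ref{prop:handles}. Start with the
empty block and add the subcritical handles one at a time. By Lemma \ref{lem:extend}(i) and
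Proposition \ref{prop:subcritical}, their union is equivalent to $\sY\times\sR^2$ for some block
$\sY$. By induction $\sY\simeq\sB_0^\circ$ for a proper disk building $\sB_0$. Also
$\sR^2\simeq(\sT^*I)^\circ$, with both ends stripped: both blocks are given by forms $\mu_b$, and
we interpolate linearly between the two functions $b$. Hence
$$\sY\times\sR^2\simeq(\sB_0\times\sT^*I)^\circ,$$
and $\sB_0\times\sT^*I$ is a proper disk building by \eqref{eq:commute}.

Now add the critical handles one at a time. Suppose that the block obtained so far is equivalent
to $\sB^\circ$, for a proper disk building $\sB$. By Lemma \ref{lem:extend}(i), Lemma
\ref{lem:rim} and Proposition \ref{prop:story}, in this order, the next block is equivalent to
$$\sB^\circ\cup T^*L\simeq(\sB\cup T^*L)^\circ\simeq(\sB')^\circ$$
for another proper disk building $\sB'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
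Take $\sB$ as in Theorem \ref{thm:strip}. It is a descendant of $\sX$, which proves (b). By
\eqref{eq:commute}, $\sB^\circ$ is a cotangent building whose stories are those of $\sB$ with
some facets stripped, which proves (a). The last assertion is (a) for blocks without facets.
\end{proof}

\end{document}
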